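\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bk}{{\mathbf k}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\p}{\partial}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
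\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ED}{ED}

\begin{document}
\title[Homotopies and extensions of isomorphisms]{Homotopies and extensions of isomorphisms in flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be obtained from $\A^n$ or $\SL_n$, $n\ge 3$, by deleting an arbitrary closed subset of codimension at least 3. We prove that every polynomial homotopy of morphisms from a smooth affine variety to $X$, or to a configuration space of $X$, is induced by a family of automorphisms of $X$. Consequently, for $m\geq 2d+3$ homotopy is the only obstruction to extending an isomorphism of smooth $d$-dimensional subvarieties of $X\times\A^m$. For all smooth flexible varieties of dimension at least 3 we prove an infinite transitivity theorem with any number of polynomial parameters.
\end{abstract}

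\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

All varieties below are defined over an algebraically closed field $\bk$ of characteristic zero. A smooth quasi-affine variety $X$ of dimension at least 2 is flexible if the group $\SAut(X)$ generated by the $\G_a$-actions on $X$ is transitive \cite{AFKKZ}. The {\bf extension problem} asks when an isomorphism $\varphi:Y_1\to Y_2$ of closed subvarieties of such an $X$ is the restriction of an automorphism. An automorphism that is connected to the identity produces a homotopy between $\varphi$ and the inclusion of $Y_1$. Thus one is led to the following question.

\smallskip
{\em When is a polynomial homotopy in a flexible variety induced by automorphisms?}
\smallskip

Put $\ED(Y)=\max(2\dim Y+1,\dim TY)$. For $X=\A^n$ every $\varphi$ extends as soon as $n>\ED(Y_1)$, by the theorem of Kaliman \cite{Ka91} and Nori and Srinivas \cite{Sr}. For curves in other flexible varieties see \cite{FS} and \cite{KU}. For the Gromov--Winkelmann varieties, that is, the complements in $\A^n$ of closed subsets of codimension at least 2, Kaliman proved the following \cite[Theorem 7.1(a)]{Ka20}.

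\begin{thm}\label{in.t0}
Let $Y_1,Y_2,Z\subset\A^n$ be closed subvarieties with $Y_i\cap Z=\varnothing$. Assume that $\dim Z\le n-3$, $\ED(Y_1)\le n-2$ and $\dim Y_1+\dim Z\le n-3$. Then every isomorphism $Y_1\to Y_2$ is the restriction of an element of $\SAut(\A^n\setminus Z)$.
\end{thm}

The last inequality prevents $Y_i$ from being linked with $Z$, so homotopy plays no role in this theorem. We are interested in the case when no such inequality holds.

Two morphisms $Y\to X$ are {\em homotopic} if they are joined by a chain of morphisms $Y\times\A^1\to X$. We denote by $\Conf_r(X)\subset X^r$ the variety of $r$-tuples of distinct points of $X$. Throughout the paper $G$ is a linear algebraic group of dimension at least 3 which is a semidirect product of a unipotent group and a simply connected semisimple group without factors $\SL_2$. The main examples are $\A^n$ and $\SL_n$ with $n\ge3$.

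Our first result is an algebraic Oka principle. It has no restriction on the dimension of the source or on the singularities of the deleted set.

\begin{thm}\label{in.t1}
Let $Z\subset G$ be a closed subset of codimension at least 3, let $X=G\setminus Z$, and let $Y$ be a smooth affine variety. For every morphism $f:Y\times\A^1\to\Conf_r(X)$ there is an algebraic family $\alpha_{y,t}$, $(y,t)\in Y\times \A^1$, of automorphisms of the variety $G$ that fix $Z$ pointwise and satisfy
$$\alpha_{y,0}=\id\quad\text{and}\quad \alpha_{y,t}(f(y,0))=f(y,t).$$
\end{thm}

This gives a complete criterion for the extension problem in the complement of a cylinder.

\begin{thm}\label{in.t2}
Let $X=G\setminus Z$ be as above, let $Y$ be a smooth affine variety, and let $m\ge2\dim Y+3$. For closed embeddings $f_0,f_1:Y\to G\times\A^m$ with images in $X\times\A^m$ the following are equivalent:

{\rm (i)} $f_0$ and $f_1$ are homotopic in $X\times\A^m$;

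{\rm (ii)} there is an algebraic family $\alpha_t$, $t\in\A^1$, of automorphisms of $X\times\A^m$ with $\alpha_0=\id$ and $\alpha_1\circ f_0=f_1$.
\end{thm}

For $G=\A^n$ the variety $X\times\A^m$ is the Gromov--Winkelmann variety $\A^{n+m}\setminus(Z\times\A^m)$. In contrast with Theorem \ref{in.t0}, the sum of the dimensions of $Y$ and of the deleted set may now exceed $n+m$ by any amount.

The third result holds in every flexible variety of dimension at least 3. Call a morphism $f:\A^m\to X$ {\em elementary} if
$$f(y)=\exp(h_L(y)\p_L)\cdots\exp(h_1(y)\p_1)\,x_0$$
for a point $x_0\in X$, locally nilpotent vector fields $\p_l$ and polynomials $h_l$. Every morphism from $\A^m$ to $G$, or to the quadric $u_1v_1+\dots+u_nv_n=1$ with $n\ge 3$, is elementary (Example \ref{fl.e1}).

\begin{thm}\label{in.t3}
Let $X$ be a smooth flexible variety of dimension at least 3. Let $f$ and $f'$ be morphisms $\A^m\to\Conf_r(X)$ with elementary components. Then there is an element of $\SAut(X\times\A^m)$ that preserves the projection to $\A^m$ and maps the graph of $f_i$ onto the graph of $f_i'$ for all $i=1,\dots,r$.
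\end{thm}

For $m=0$ this is the infinite transitivity theorem of \cite{AFKKZ}. For large $m$ it is an extension theorem for subvarieties of arbitrarily large dimension and of fixed codimension, which may be as small as 3.

Let us state what is not proved here. We do not remove the factor $\A^m$ from Theorem \ref{in.t2}, and we do not treat sets $Z$ of codimension 2. We also do not know whether Theorem \ref{in.t1} holds for all flexible varieties.

The closest earlier result known to us is the holomorphic Oka principle of Kutzschebauch and Ramos-Peon \cite{KR} for families of points in Stein manifolds with the density property. It rests on infinite approximation processes, which are not available in the algebraic category. The collective transitivity theorems \cite[Theorem 3.1]{AFKKZ} and \cite[Theorem 3.1]{Ka20} prescribe an automorphism on finitely many fibers of a family, whereas we need control on all of them.

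The outline of our proof is that of the solution of Serre's problem. We use Quillen's patching \cite{Qu}, which was applied to automorphisms by Bass, Connell and Wright \cite{BCW}, and the monic polynomials of Horrocks and Suslin (see \cite{La}). We also use Lindel's descent along an \'etale map \cite{Li}, in the form due to Ojanguren (see \cite{CO}), and a substitution of Roitman \cite{Ro}. The linear algebra of that proof is replaced by the general position argument of Section 3. The idea of cutting off a flow by an invariant function is taken from \cite{AFKKZ}.

Section 1 collects the facts on flexible varieties that we need. Section 2 introduces a group of automorphisms over an arbitrary ring and proves a local-global principle for it. Section 3 contains the main geometric step. Theorems \ref{in.t3}, \ref{in.t1} and \ref{in.t2} are proved in Sections 4, 5 and 6 respectively.

\section{Flexible varieties}

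\begin{nota}\label{fl.n1}
From now on $W$ is an irreducible smooth flexible quasi-affine variety of dimension $n\geq3$ and $Z\subset W$ is a reduced closed subset. We are always in one of the following two cases:

(A) $W$ is arbitrary and $Z=\varnothing$;

(B) $W=G$ and $Z$ has codimension at least 3.

\noindent We put $X=W\setminus Z$ and $C=\Conf_r(X)$, and we let $I(Z)\subset\bk[W]$ be the ideal of $Z$. For a $\bk$-algebra $R$ we write $W_R=W\times\Spec R$, and $W(R)$ denotes the set of morphisms $\Spec R\to W$. An element $b\in R\otimes\bk[W]$ has a value $b(x)\in R$ at every $x\in W(R)$.

A locally nilpotent vector field $\p$ means the generator of a $\G_a$-action on $W$, and $\Ker\p\subset\bk[W]$ is its ring of invariants. Every $b\in R\otimes\Ker\p$ defines an $R$-automorphism $\exp(b\p)$ of $W_R$.
\end{nota}

\begin{prop}\label{fl.p1}
There are locally nilpotent vector fields $\varepsilon_1,\dots,\varepsilon_N$ on $W$ vanishing on $Z$ and a dense open subset $U\subset\A^N$ such that the automorphisms
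$$\gamma_c=\exp(c_N\varepsilon_N)\cdots\exp(c_1\varepsilon_1),\qquad c\in\A^N,$$
have the following property. For any two distinct geometric points $x,x'$ of $X$ the maps $c\mapsto(\gamma_cx,\gamma_cx')$ and $c\mapsto\gamma_cx$ are smooth on $U$.
\end{prop}

\begin{proof}
By the main theorem of \cite{FKZ}, the flows of the locally nilpotent vector fields vanishing on $Z$ generate a group that acts infinitely transitively on $X$. In particular, this group is transitive on $\Conf_2(X)$. By \cite[Proposition 1.16]{AFKKZ} (see also \cite[Proposition 1.7]{Ka20}) there are $\gamma_c$ and $U$ such that $(c,z)\mapsto(\gamma_cz,z)$ is a smooth morphism $U\times\Conf_2(X)\to\Conf_2(X)^2$. The first map of the statement is a base change of this morphism. The second is the composition of the first with a projection.
\end{proof}

\begin{nota}\label{fl.n2}
For a nonzero locally nilpotent vector field $\p$ put
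$$\Sigma_\p=\{(x,x')\in W^2\mid b(x)=b(x')\text{ for all }b\in\Ker\p\}.$$
Let $\Sigma_\p(x)\subset W$ be the fiber of $\Sigma_\p$ over $x$, and let $Z_\p\subset W$ be the set of common zeros of $I(Z)\cap\Ker\p$. A {\em plinth function} of $\p$ is a nonzero element $a\in\Ker\p$ of the form $a=\p s$, $s\in \bk[W]$. Plinth functions exist, and for each of them $\bk[W]_a=(\Ker\p)_a[s]$ (see \cite[Chapter 1]{Fr}).
\end{nota}

\begin{lem}\label{fl.l1}
{\rm (1)} Every $\Sigma_\p(x)$ is a proper closed subset of $W$. If $a(x)\ne0$ for a plinth function $a$, then $\Sigma_\p(x)$ is the orbit of $x$.

{\rm (2)} The set $\Sigma_\p$ has codimension at least 2 in $W^2$.

{\rm (3)} In case {\rm (B)} let $\p$ generate the left or the right translations by a one-parameter unipotent subgroup. Then every $\Sigma_\p(x)$ is an orbit and $Z_\p$ has codimension at least 2.
\end{lem}

\begin{proof}
The first claim of (1) holds because $\Ker\p\ne\bk$. Let $a(x)\neq0$ and $x'\in\Sigma_\p(x)$. Moving $x'$ along its orbit we may assume that $s(x')=s(x)$. Then all regular functions take the same values at $x$ and $x'$, so $x=x'$.

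By (1), the part of $\Sigma_\p$ where $a\ne0$ has dimension $n+1\le 2n-2$. The rest of $\Sigma_\p$ lies in $\{a=0\}\times\{a=0\}$. This proves (2).

In (3) the translations from the other side commute with $\p$ and act transitively. Hence for every $x$ there is a plinth function with $a(x)\ne0$, and $\Sigma_\p(x)$ is an orbit. Let $Z'$ be the closure of the union of the orbits that meet $Z$. It has codimension at least 2. The open set $\{a\ne0\}$ is the product of $\Spec(\Ker\p)_a$ and a line, and its intersection with $Z'$ is closed and invariant. Thus if $x\notin Z'$, then some $b\in(\Ker\p)_a$ vanishes on this intersection but not at $x$. For large $e$ the function $a^eb$ lies in $I(Z)\cap\Ker\p$. Therefore $Z_\p\subset Z'$.
\end{proof}

\begin{defi}\label{fl.d1}
A point $x\in W(R)$ is {\em elementary} if
$$x=\exp(h_L\p_L)\cdots\exp(h_1\p_1)\,x_0$$
with $x_0\in W(\bk)$, $h_l\in R$ and nonzero locally nilpotent vector fields $\p_l$ on $W$. We say that {\em $W$ is elementary} if $W$ is affine and all points of $W(R)$ are elementary whenever $R$ is a local $\bk$-algebra or a polynomial ring over a field $K\supset\bk$.
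\end{defi}

\begin{exa}\label{fl.e1}
(1) For $R$ as in Definition \ref{fl.d1} the group $G(R)$ is generated by the $R$-points of one-parameter unipotent subgroups of $G$. For unipotent groups this is clear. For a split simply connected semisimple group $S$ over a local ring it is classical \cite{Ab}. If all simple factors of $S$ have rank at least 2, then $S(K[y_1,\dots,y_m])$ is generated by $S(K)$ and the points of the root subgroups. This is due to Suslin \cite{Su} for $\SL_n$; for the general case see \cite{St}. Thus $G$ is elementary, and only left translations are needed in Definition \ref{fl.d1}.

(2) The quadric $u_1v_1+\dots+u_kv_k=1$, $k\geq3$, is elementary. Indeed, an $R$-point $(u,v)$ gives a decomposition $R^k=Ru\oplus\Ker v$. For $R$ as above the projective module $\Ker v$ is free \cite{La}. Hence $\SL_k(R)$ acts transitively on the $R$-points, and (1) applies.
\end{exa}

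\section{Polynomial families of automorphisms}

\begin{defi}\label{pf.d1}
A {\em polynomial family} is an automorphism $\theta$ of $W\times\A^N$ over $\A^N$, for some $N$, which is the identity on $W\times\{0\}$ and on $Z\times\A^N$. For $a\in R^N$ let $\theta_a$ be the induced automorphism of $W_R$. We denote by $\cG(R)$ the set of all such $\theta_a$, where $\theta$ and $a$ vary.
\end{defi}

If $\theta$ and $\theta'$ are polynomial families, then so are $a\mapsto\theta_a^{-1}$ and $(a,a')\mapsto\theta_a\theta'_{a'}$. Hence $\cG(R)$ is a group. It depends functorially on $R$ and acts on $C(R)$. By lifting $a$ one sees that
\begin{equation}\label{pf.eq1}
\cG(R)\to\cG(R')\ \text{ is surjective whenever }\ R\to R'\ \text{ is surjective.}
\end{equation}

We write $f\sim f'$ if $f,f'\in C(R)$ lie in the same $\cG(R)$-orbit. We call $f$ {\em trivial} if $f\sim x$ for a constant configuration $x\in C(\bk)$. Any two constant configurations are equivalent by \cite{FKZ}.

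\begin{lem}\label{pf.l1}
Let $\theta$ be a polynomial family over $\A^N$. Then there are $M>0$ and a polynomial family $\Theta$ over $\A^N\times\A^1\times\A^N$ such that
$$\Theta_{(a,\sigma,q)}=\theta_{a/\sigma+\sigma^Mq}\circ\theta_{a/\sigma}^{-1}\quad\text{for }\sigma\ne0.$$
\end{lem}

\begin{proof}
Embed $W$ as an open subset in an affine variety $\bar W$, and let $\xi_1,\dots,\xi_p$ generate $\bk[\bar W]$. The functions
$$\xi_i\circ\theta_{a+v}\circ\theta_a^{-1}-\xi_i\quad\text{and}\quad \xi_i\circ\theta_{a}\circ\theta_{a+v}^{-1}-\xi_i$$
belong to the ideal of $\bk[W][a,v]$ generated by the coordinates of $v$. Let $M$ exceed their degrees in $a$. After the substitution $a\mapsto a/\sigma$, $v\mapsto\sigma^Mq$ they belong to $\sigma\cdot\bk[W][a,\sigma,q]$.

Therefore the family in the statement and its inverse extend across $\sigma=0$ as morphisms to $\bar W$, and for $\sigma=0$ both extensions are the inclusion of $W$. In particular, they take values in $W$. By continuity they are mutually inverse and fix $Z$ pointwise.
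\end{proof}

\begin{cor}\label{pf.c1}
Let $R$ be a domain, $0\ne s\in R$ and $a\in R_s^N$. There is $e\geq 0$ such that for every $q\in R^N$ the automorphism $\theta_{a+s^eq}\circ\theta_a^{-1}$ of $W_{R_s}$ comes from an element of $\cG(R)$.
\end{cor}

\begin{proof}
Choose $\sigma=s^l$ with $\sigma a\in R^N$. Take $e=lM$ and the element $\Theta_{(\sigma a,\sigma,q)}$.
\end{proof}

\begin{prop}\label{pf.p1}
Let $R$ be a domain and $f(t)\in C(R[t])$. If $f(t)\sim f(0)$ over $R_\fm[t]$ for every maximal ideal $\fm\subset R$, then $f(t)\sim f(0)$ over $R[t]$.
\end{prop}

\begin{proof}
Following Quillen, consider
$$I=\{s\in R\mid f(t+su)\sim f(t)\text{ over }R[t,u]\}.$$
The substitutions $u\mapsto s'u$ and $t\mapsto t+s'u$ show that $I$ is an ideal.

Given $\fm$, there are $s\notin\fm$, a polynomial family $\theta$ and $a(t)\in R_s[t]^N$ with $f(t)=\theta_{a(t)}f(0)$. Let $e$ be given by Corollary \ref{pf.c1} for the ring $R[t,u]$. For large $l$ one has $a(t+s^lu)-a(t)\in s^eR[t,u]^N$. Hence $\theta_{a(t+s^lu)}\theta_{a(t)}^{-1}$ comes from some $g\in\cG(R[t,u])$. The equality $gf(t)=f(t+s^lu)$ holds over the field of fractions, and therefore over $R[t,u]$. Thus $s^l\in I\setminus\fm$.

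It follows that $1\in I$, and it remains to put $t=0$.
\end{proof}

\begin{rem}\label{pf.r1}
Suppose that the local equivalences in Proposition \ref{pf.p1} are given by families of the form $\theta_a=\exp(a_N\p_N)\cdots\exp(a_1\p_1)$, where the $\p_\nu$ vanish on $Z$. Then the global equivalence can be chosen as a product of elements of $\G_a$-actions on $W_{R[t]}$ over $R[t]$.

Indeed, pass from $a(t)$ to $a(t+s^lu)$ by changing one coordinate at a time. The same $\sigma$ clears the denominators of all the intermediate vectors $a$. If $q$ has only one nonzero coordinate, then over $R_s$ the family $\tau\mapsto\Theta_{(\sigma a,\sigma,\tau q)}$ is conjugate to a flow. By continuity it is a $\G_a$-action. This property is preserved by the substitutions used in the proof.
\end{rem}

\section{General position for chains of flows}

\begin{defi}\label{gp.d1}
Let $A$ be a $\bk$-algebra and $f=(f_1,\dots,f_r)\in W(A)^r$. A {\em move} replaces one component $f_i$ by
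$$\beta\exp(h\p)\beta^{-1}f_i$$
and keeps the others. Here $h\in A$, $\p$ is a nonzero locally nilpotent vector field on $W$ that need not preserve $Z$, and $\beta\in\cG(A)$ is called the {\em frame}. The {\em ideals of the move} are the following ideals of $A$:
\begin{align*}
J_0&=\big(\,b(\beta^{-1}f_i)\mid b\in I(Z)\cap\Ker\p\,\big),\\
J_j&=\big(\,b(\beta^{-1}f_i)-b(\beta^{-1}f_j)\mid b\in\Ker\p\,\big),\qquad 1\le j\le r,\ j\ne i.
\end{align*}
The move is {\em free} if all these ideals are equal to $A$.
\end{defi}

The ideals of a move commute with base change. Their zero sets are given by the conditions $\beta^{-1}f_i\in Z_\p$ and $(\beta^{-1}f_i,\beta^{-1}f_j)\in\Sigma_\p$. In case (A) one always has $J_0=A$.

\begin{lem}\label{gp.l1}
The result of a free move is equal to $gf$ for some $g\in\cG(A)$.
\end{lem}

\begin{proof}
Conjugating by $\beta$ we may assume that $\beta=\id$. For $j\ne i$ write
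$$1=\sum_\nu a_\nu\big(b_\nu(f_i)-b_\nu(f_j)\big),\qquad a_\nu\in A,\ b_\nu\in\Ker\p,$$
and put $\chi_j=\sum_\nu a_\nu(b_\nu-b_\nu(f_j))\in A\otimes\Ker\p$. Then $\chi_j(f_i)=1$ and $\chi_j(f_j)=0$. Similarly, there is $\chi_0\in A\otimes(I(Z)\cap\Ker\p)$ with $\chi_0(f_i)=1$.

The product $\chi=h\chi_0\prod_{j\ne i}\chi_j$ is of the form $\sum_\mu a'_\mu b'_\mu$ with $a'_\mu\in A$ and $b'_\mu\in I(Z)\cap\Ker\p$. Hence $g=\exp(\chi\p)=\prod_\mu\exp(a'_\mu b'_\mu\p)$ belongs to $\cG(A)$. It sends $f_i$ to $\exp(h\p)f_i$ and fixes the other components.
\end{proof}

\begin{nota}\label{gp.n1}
In the rest of this section $K\supset\bk$ is a field, $P=K[y_1,\dots,y_m]$, and $f\in W(P)^r$ has elementary components. In case (B) the latter is automatic. We let $\Omega\subset\A^m_K$ be the open set $f^{-1}(C)$ and assume that it is not empty.
\end{nota}

The aim of this section is the following fact.

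\begin{thm}\label{gp.t1}
{\rm (1)} For every prime ideal $\fp\in\Omega$ the configuration $f$ is trivial over $P_\fp$.

{\rm (2)} Let $m\geq1$ and $\Omega=\A^m_K$. After a linear change of coordinates put $t=y_m$ and $B=K[y_1,\dots,y_{m-1}]$. If the change is general, then $f$ is trivial over $B_\fm[t]$ for every maximal ideal $\fm\subset B$.
\end{thm}

The same coordinates have to work for all $\fm$. For this reason we construct a single chain of moves that depends on auxiliary parameters, and we specialize these parameters only at the end.

\begin{nota}\label{gp.n2}
Let $\gamma_c$ and $U$ be as in Proposition \ref{fl.p1}. Choose a product of flows of nonzero locally nilpotent vector fields
$$\omega_w=\exp(w_{N'}\delta_{N'})\cdots\exp(w_1\delta_1),\qquad w\in\A^{N'},$$
and a dense open subset $U'\subset\A^{N'}$ such that $w\mapsto\omega_wx$ is smooth on $U'$ for every geometric point $x$ of $W$. In case (A) we take $\omega=\gamma$. In case (B) we take right translations by one-parameter unipotent subgroups whose product is dense in $G$; then $U'$ exists by generic smoothness.

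Let $\Lambda$ be the affine space with coordinates $\lambda=(c,w^1,\dots,w^r)$, and put $\Lambda^0=U\times(U')^r$. We define a chain of moves over $P[\lambda]$ that starts at $\gamma_cf$ and consists of two stages.

\smallskip
{\em Stage 1.} For $i=1,\dots,r$ apply the factors of $\omega_{w^i}$ to the $i$-th component, one at a time, with the identity frame. The result has components $\omega_{w^i}\gamma_cf_i$.

\smallskip
{\em Stage 2 in case} (B). By Example \ref{fl.e1}(1), applied to the ring $P[c]$, the point $\gamma_cf_i\in G(P[c])$ is carried to the unit element by a sequence of left translations $\exp(h\p)$, $h\in P[c]$. For $i=1,\dots,r$ apply this sequence to the $i$-th component, with the identity frame. Since left and right translations commute, the result has components $\omega_{w^i}(1)$.

\smallskip
{\em Stage 2 in case} (A). For $i=1,\dots,r$ we proceed as follows. Write $f_i=\alpha x$ with $x\in W(\bk)$ and $\alpha=\exp(h_L\p_L)\cdots\exp(h_1\p_1)\in\cG(P)$. Let $a_l$ be a plinth function of $\p_l$. For $x'\in W(\bk)$ put
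$$p_0=x',\qquad p_l=\exp(h_l\p_l)\,p_{l-1}\in W(P),\quad l=1,\dots,L.$$
At $y=0$ the point $p_l$ is the image of $x'$ under an automorphism of $W_K$. Hence we can choose $x'\ne x$ so that all the polynomials $a_l(p_l)\in P$ are nonzero.

Since $\SAut(W)$ is 2-transitive, a suitable conjugate $\p_0$ of any nonzero locally nilpotent vector field satisfies $\exp(\p_0)x=x'$ and has a plinth function $a_0$ with $a_0(x)\neq0$. Put $\eta=\omega_{w^i}\gamma_c\in\cG(P[\lambda])$ and move the $i$-th component along the chain
$$\eta\alpha x\ \to\ \eta\alpha x'=\eta p_L\ \to\ \eta p_{L-1}\ \to\ \cdots\ \to\ \eta p_0=\eta x'.$$
The first move uses the field $\p_0$ and the frame $\eta\alpha$. The others use the fields $\p_L,\dots,\p_1$ and the frame $\eta$.

Let $\Delta\in P\setminus\{0\}$ be the product of the polynomials $a_l(p_l)$, $l\geq 1$, taken over all $l$ and $i$. In case (B) put $\Delta=1$.
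\end{nota}

In both cases, after a specialization of $\lambda$ to a point of $\Lambda(\bk)$, the chain starts at a tuple in the $\cG(P)$-orbit of $f$ and ends at a point of $W(\bk)^r$.

\begin{lem}\label{gp.l2}
Let $F\supset K$ be an algebraically closed field. Let $T\subset\Omega_F$ be either a point, or a line on which $\Delta$ does not vanish identically. Let $J\subset P[\lambda]$ be one of the ideals of one of the moves in Notation \ref{gp.n2}. Then for all $\lambda$ in a dense open subset of $\Lambda_F$ the ideal $J$ has no zeros on $T\times\{\lambda\}$.
\end{lem}

\begin{proof}
We work over $F$. Let $V$ be the zero set of $J$ in $T\times\Lambda^0$. It suffices to show that $\dim V<\dim\Lambda$. Since $\dim T\le 1$, this holds whenever $V$ has codimension at least 2. Let $i$ be the number of the component that is being moved.

{\em Moves of Stage 1.} Fix $y\in T$ and $w^1,\dots,w^r$, and let $c$ vary. Let $\delta$ be the field of the move. The ideal $J_j$, $j\ge1$, vanishes exactly when the pair $(\gamma_cf_i(y),\gamma_cf_j(y))$ lies in the image of $\Sigma_\delta$ under an automorphism of $W^2$ that does not depend on $c$. This image has codimension at least 2 by Lemma \ref{fl.l1}(2). Since $y\in\Omega$, the points $f_i(y)$ and $f_j(y)$ are distinct points of $X$. By Proposition \ref{fl.p1} our condition has codimension at least 2 in $U$.

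The same argument applies to $J_0$ in case (B), with $Z_\delta$ in place of $\Sigma_\delta$ and with Lemma \ref{fl.l1}(3). Thus $V$ has codimension at least 2.

{\em Moves of Stage 2, the ideal $J_0$.} Only case (B) has to be considered. The $i$-th component has the form $\omega_{w^i}p$ with $p\in G(P[c])$. Fix all the variables except $w^i$. By Lemma \ref{fl.l1}(3) the condition $\omega_{w^i}p\in Z_\p$ has codimension at least 2 in $U'$.

{\em Moves of Stage 2, the ideals $J_j$, $j\ge1$.} The $j$-th component has the form $\omega_{w^j}q$ with $q\in W(P[c])$. Write the $i$-th component as $\beta p$, where $\beta$ is the frame. None of $\beta$, $p$ and $q$ depends on $w^j$. Fix all the variables except $w^j$. The ideal $J_j$ vanishes exactly when
\begin{equation}\label{gp.eq1}
\omega_{w^j}q\in\beta\big(\Sigma_\p(p)\big).
\end{equation}
If $\Delta(y)\ne0$, then $\Sigma_\p(p)$ is a curve. This follows from Lemma \ref{fl.l1}(1) in case (A) and from Lemma \ref{fl.l1}(3) in case (B). Hence \eqref{gp.eq1} has codimension at least $n-1\ge2$ in $U'$. There are only finitely many $y\in T$ with $\Delta(y)=0$, and for them \eqref{gp.eq1} has codimension at least 1 by Lemma \ref{fl.l1}(1). Thus both parts of $V$ have dimension less than $\dim\Lambda$.
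\end{proof}

\begin{proof}[Proof of Theorem \ref{gp.t1}]
Recall that $\Lambda(\bk)$ is dense in $\Lambda_F$ for every field $F\supset\bk$, and note that the chain has only finitely many ideals.

For (1), let $T$ be a geometric point over $\fp$. By Lemma \ref{gp.l2} there is $\lambda\in\Lambda(\bk)$ such that none of the specialized ideals is contained in $\fp$. Then all the moves are free over $P_\fp$, and Lemma \ref{gp.l1} applies.

For (2), observe that by Lemma \ref{gp.l2} every ideal $J\subset P[\lambda]$ of the chain is nonzero. Choose $0\neq\varphi_J\in J$. Regard $\Delta$ and all $\varphi_J$ as polynomials in $y$ with coefficients in $K[\lambda]$. Their homogeneous parts of top degree do not vanish at a general vector of $\bk^m$. Take such a vector as the last basis vector. Then, as polynomials in $t=y_m$, both $\Delta$ and all $\varphi_J$ have leading coefficients in $K[\lambda]\setminus\{0\}$. In particular, $\Delta$ does not vanish identically on any line parallel to the $t$-axis.

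Let $\fm\subset B$ be a maximal ideal, and let $T$ be a geometric fiber of $\Spec B[t]\to\Spec B$ over $\fm$. Choose $\lambda\in\Lambda(\bk)$ that satisfies Lemma \ref{gp.l2} for all $J$ and at which none of the leading coefficients vanishes. Every specialized ideal $J(\lambda)\subset B_\fm[t]$ contains a monic polynomial. Hence $B_\fm[t]/J(\lambda)$ is a finite $B_\fm$-module. Its fiber over $\fm$ is zero, so the module is zero by Nakayama's lemma. Thus all the moves are free over $B_\fm[t]$, and Lemma \ref{gp.l1} completes the proof.
\end{proof}

\section{The case of an affine space of parameters}

\begin{thm}\label{as.t1}
Let $K\supset\bk$ be a field. Every $f\in C(K[y_1,\dots,y_m])$ with elementary components is trivial.
\end{thm}

\begin{proof}
We use induction on $m$. The case $m=0$ is Theorem \ref{gp.t1}(1). For $m\ge1$ choose $t$ and $B$ as in Theorem \ref{gp.t1}(2). Over every $B_\fm[t]$ we have $f(t)\sim x$ for a constant $x$. Putting $t=0$ gives $f(0)\sim x$, so that $f(t)\sim f(0)$ over $B_\fm[t]$. By Proposition \ref{pf.p1} the same holds over $B[t]$. The components of $f(0)\in C(B)$ are elementary, and the induction hypothesis applies.
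\end{proof}

\begin{proof}[Proof of Theorem \ref{in.t3}]
Apply Theorem \ref{as.t1} in case (A), with $W=X$ and $K=\bk$. It gives automorphisms of $X\times\A^m$ over $\A^m$ that make $f$ and $f'$ constant. The automorphisms produced in Lemma \ref{gp.l1}, as well as $\gamma_c$ and all the frames in Notation \ref{gp.n2}, are products of flows. Hence Remark \ref{pf.r1} applies at every step of the induction, and our automorphisms can be chosen in $\SAut(X\times\A^m)$. Finally, the two constant configurations differ by an element of $\SAut(X)$.
\end{proof}

\section{The case of a smooth variety of parameters}

In this section $W$ is elementary. By Example \ref{fl.e1}(1) this is no restriction in case (B). We shall prove the following.

\begin{thm}\label{sm.t1}
Let $Y$ be a smooth affine variety and $f(t)\in C(\bk[Y][t])$. Then $f(t)=g(t)f(0)$ for some $g(t)\in\cG(\bk[Y][t])$ with $g(0)=\id$.
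\end{thm}

In case (B) this implies Theorem \ref{in.t1}. In case (A) it gives the same conclusion for the configuration spaces of every elementary variety, for instance of the quadrics in Example \ref{fl.e1}(2).

\begin{lem}\label{sm.l1}
If $\cO$ is a local $\bk$-algebra, then every $f\in C(\cO)$ is trivial.
\end{lem}

\begin{proof}
The components of $f$ are elementary. Replace the times $h_l\in\cO$ of all the flows involved by independent variables $y_l$. We obtain a tuple $\tilde f\in W(\bk[y])^r$ with elementary components and a homomorphism $\bk[y]\to\cO$ that takes $\tilde f$ to $f$. The preimage $\fp$ of the maximal ideal belongs to $\tilde f^{-1}(C)$. By Theorem \ref{gp.t1}(1) the tuple $\tilde f$ is trivial over $\bk[y]_\fp$. Hence $f$ is trivial over $\cO$.
\end{proof}

\begin{lem}\label{sm.l2}
Let $\cO_0$ be the local ring of $\A^d$ at the origin. Then every $f(t)\in C(\cO_0[t])$ is trivial.
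\end{lem}

\begin{proof}
By Lemma \ref{sm.l1} we may assume that $f(0)=x$ is constant. Put $P=\bk[\A^d]$ and choose $\sigma\in P$ such that $\sigma(0)\ne0$ and $f\in C(P_\sigma[t])$. Embed the affine variety $W^r$ in an affine space. For large $l$ the coordinates of $f(\sigma^lt)$ belong to $P[t]$ and are congruent to those of $x$ modulo $\sigma$. Thus $f(\sigma^lt)$ takes values in $C$ both where $\sigma\neq0$ and where $\sigma=0$. By Theorem \ref{as.t1} it is trivial over $P[t]$. Since $\sigma$ is a unit of $\cO_0$, it remains to replace $t$ by $\sigma^{-l}t$.
\end{proof}

The next lemma is a special case of Ojanguren's presentation lemma (see \cite{CO}). We include the short proof.

\begin{lem}\label{sm.l3}
Let $\cO$ be the local ring of a smooth irreducible affine variety $Y$ of dimension $d$ at a closed point, and let $0\neq s\in\bk[Y]$ vanish at this point. Then there are a faithfully flat embedding $\cO_0\subset\cO$, with $\cO_0$ as in Lemma \ref{sm.l2}, and an element $h\in\cO_0$ such that $h\cO=s\cO$ and
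\begin{equation}\label{sm.eq1}
\cO\cap(\cO_0)_h=\cO_0,\qquad \cO_h=(\cO_0)_h+h^e\cO\quad\text{for all }e\ge0.
\end{equation}
\end{lem}

\begin{proof}
Embed $Y$ in $\A^M$ so that the given point is the origin, and let $D\subset Y$ be the divisor of $s$. The image of $D\setminus\{0\}$ in $\PP^{M-1}$ has dimension at most $d-1$. Hence a general linear projection $\pi:Y\to\A^d$ is finite, is \'etale at the origin, and satisfies $\pi^{-1}(0)\cap D=\{0\}$. It defines a faithfully flat embedding $\cO_0\subset\cO$ that identifies the completions of these two rings. Denote this common completion by $\hat\cO$.

The finite $\cO_0$-algebra $(\bk[Y]/(s))\otimes_{\bk[\A^d]}\cO_0$ is local, so it is equal to $\cO/s\cO$. Its fiber over the origin is $\bk$. By Nakayama's lemma the map $\cO_0\to\cO/s\cO$ is surjective. Its kernel $I$ satisfies $I\hat\cO=s\hat\cO$. By faithful flatness $I$ is generated by one element $h$, and $h\cO=s\cO$.

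Thus $\cO=\cO_0+h\cO$. By iteration $\cO=\cO_0+h^e\cO$ for all $e$, which gives the second formula in \eqref{sm.eq1}. The first one follows from faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sm.t1}]
We may assume that $Y$ is irreducible. It suffices to prove that $f(t)\sim f(0)$, since $g(t)$ can then be replaced by $g(t)g(0)^{-1}$. By Proposition \ref{pf.p1} it is enough to show that $f$ is trivial over $\cO[t]$, where $\cO$ is the local ring of a closed point of $Y$.

Theorem \ref{as.t1}, applied to the field $K=\bk(Y)$, shows that $f=\theta_ax$ for a constant $x$, a polynomial family $\theta$ and $a\in K[t]^N$. Choose a nonzero $s\in\bk[Y]$ with $a\in\cO_s[t]^N$. If $s$ is a unit of $\cO$, we are done. Otherwise take $\cO_0$ and $h$ as in Lemma \ref{sm.l3}, so that $\cO_s=\cO_h$.

Let $e$ be given by Corollary \ref{pf.c1} for the ring $\cO[t]$, the element $h$ and the vector $a$. By \eqref{sm.eq1} there is $q\in\cO[t]^N$ such that
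$$a'=a+h^eq\in(\cO_0)_h[t]^N.$$
The automorphism $\theta_{a'}\theta_a^{-1}$ comes from some $g\in\cG(\cO[t])$. Put $f'=gf\in C(\cO[t])$. Over $\cO_h[t]$ we have $f'=\theta_{a'}x$. Hence the affine coordinates of $f'$ belong to
$$\cO[t]\cap(\cO_0)_h[t]=\cO_0[t].$$
The resulting point of $W(\cO_0[t])^r$ lies in $C(\cO_0[t])$, because $\Spec\cO[t]\to\Spec\cO_0[t]$ is surjective. By Lemma \ref{sm.l2} it is trivial. Therefore $f$ is trivial over $\cO[t]$.
\end{proof}

\section{The extension problem in complements of cylinders}

\begin{proof}[Proof of Theorem \ref{in.t2}]
If (ii) holds, then $\alpha_t\circ f_0$ is a homotopy between $f_0$ and $f_1$.

Assume (i). Consider the algebraic families $\alpha_t$, $t\in \A^1$, of automorphisms of $G\times\A^m$ that preserve $Z\times\A^m$ and satisfy $\alpha_0=\id$. Their values at $t=1$ form a group $H$. We have to show that $f_0$ and $f_1$ lie in the same $H$-orbit. Since $H$ preserves homotopy classes, we may replace each $f_i$ by any element of its orbit. Write $f_i=(x_i,v_i)$, where $x_i:Y\to X$ and $v_i:Y\to\A^m$.

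Fix a closed embedding $G\subset\A^M$. Since $m\geq\ED(Y)=2\dim Y+1$, a general linear projection $\A^M\times\A^m\to\A^m$ restricts to a closed embedding on each $f_i(Y)$ (see \cite{Ka91}). Up to an element of $\GL_m$, such a projection has the form $(x,v)\mapsto v+Lx$ with a linear map $L$. The automorphism $(x,v)\mapsto(x,v+Lx)$ belongs to $H$. Hence we may assume that $v_0$ and $v_1$ are closed embeddings.

By Theorem \ref{in.t0}, applied in $\A^m$ with an empty deleted set, some element of $\SAut(\A^m)$ carries $v_0$ to $v_1$. It defines an element of $H$. Thus we may assume that $v_0=v_1=v$.

The morphisms $x_0$ and $x_1$ are joined by a chain of homotopies in $X$. We treat these one at a time. So let $x(t)\in X(\bk[Y][t])$ satisfy $x(0)=x_0$ and $x(1)=x_1$. By Theorem \ref{sm.t1} with $r=1$ we have $x(t)=g(t)x_0$, where $g(t)\in\cG(\bk[Y][t])$ and $g(0)=\id$. The homomorphism $v^*:\bk[\A^m][t]\to\bk[Y][t]$ is surjective. By \eqref{pf.eq1} the element $g(t)$ lifts to $\tilde g(t)\in\cG(\bk[\A^m][t])$.

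Then $\alpha_t=\tilde g(t)\tilde g(0)^{-1}$ is a family of automorphisms of $G\times\A^m$ over $\A^m$ that fix $Z\times\A^m$ pointwise. It satisfies $\alpha_0=\id$ and $\alpha_1\circ(x_0,v)=(x_1,v)$.
\end{proof}

\begin{cor}\label{ex.c1}
Let $m\ge2d+3$. Any two closed embeddings $\A^d\to G\times\A^m$ with images in $X\times\A^m$ differ by an automorphism of $X\times\A^m$.
\end{cor}

\begin{proof}
A morphism from $\A^d$ is homotopic to a constant one. Any two constant morphisms are homotopic, because $X\times\A^m$ is flexible.
\end{proof}

\begin{exa}\label{ex.e1}
Condition (i) in Theorem \ref{in.t2} is not automatic, however large $m$ is. Let $\bk=\C$, $G=\A^3$ and $Z=\{0\}$. Let $Y$ be the quadric $u_1v_1+u_2v_2+u_3v_3=1$, and fix a closed embedding $\iota:Y\to\A^m$. The map $u:Y\to\A^3\setminus\{0\}$ is a bundle with fiber $\A^2$, so it induces an isomorphism of the nonzero groups $H^5$. Hence the closed embeddings $(u,\iota)$ and $((1,0,0),\iota)$ are not homotopic in $X\times\A^m$, and no homeomorphism of $X\times\A^m$ carries one to the other.
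\end{exa}

The codimension of $Z$ enters the proof through Lemma \ref{gp.l2}: a curve in general position must miss the union of the orbits that meet $Z$. If $Z$ has codimension 2, this union is in general a hypersurface, and the argument breaks down. The factor $\A^m$ is used to keep $Y$ closed and embedded while it moves. This leaves the following.

\medskip
\noindent{\bf Question.} {\em Does Theorem \ref{in.t1} hold when $Z$ has codimension 2? Does Theorem \ref{in.t2} hold with $m=0$ when $\dim G\ge 2\dim Y+3$?}

\end{document}
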